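\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\sO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\emov}{\varepsilon_{\rm mov}}
\newcommand{\Bp}{\mathbf B_+}
\newcommand{\Exc}{\mathbf{Exc}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}

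\title{Optimal Growth of Moving Seshadri Constants on Cyclic Covers of Varieties of Maximal Albanese Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a smooth complex projective $n$-fold $X$ of maximal Albanese dimension has a cyclic \'etale cover of each degree $d$ such that the moving Seshadri constants of the pull-backs of any big line bundle $L$ grow like $d^{1/n}$. The estimate is uniform over all points outside the augmented base locus of $L$ and the exceptional locus of the Albanese map. Neither the exponent nor the excluded locus can be improved. After removing a further subset of codimension at least two, the constants are asymptotic to the volume bound $(d\vol(L))^{1/n}$. As a consequence, adjoint systems separate $k$-jets on covers of degree $O(k^n)$, and this order is optimal.
\end{abstract}

\tableofcontents

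\section{Introduction}

The local positivity of a big line bundle $L$ at a point $x$ of a smooth projective $n$-fold $X$ is measured by the moving Seshadri constant $\emov(L;x)$ of \cite{Nak,ELMNP2}, which reduces to Demailly's Seshadri constant $\varepsilon(L;x)$ when $L$ is nef \cite{Dem}. This invariant can increase on finite \'etale covers $p\colon X'\to X$, but the volume limits the increase:
\begin{equation}\label{upper}
\emov(p^*L;x)\;\leq\;\big(\deg p\cdot\vol(L)\big)^{1/n}\qquad\text{for all }x\in X'.
\end{equation}

In answer to a question of Hwang, G. Di Cerbo and L. F. Di Cerbo \cite{DD} proved that the Seshadri constants of an ample line bundle become arbitrarily large on \'etale covers when the algebraic fundamental group is large. For $X$ of maximal Albanese dimension and $L$ big, Di Cerbo and Lombardi \cite[Theorem 1.1]{DL} showed that covers induced by isogenies onto $\Alb(X)$ suffice: given $N$, one of them has $\emov(p^*L;x)\geq N$ away from the augmented base locus and the exceptional locus of the Albanese map. Their theorem gives no bound on the degree. The covers induced by multiplication maps, familiar from \cite{Par,BPS}, yield degree $O(N^q)$ with $q=\dim\Alb(X)$, and in general they do no better (Remark \ref{multiplication}). Here $q$ may be arbitrarily large compared with $n$, whereas \eqref{upper} only requires degree $N^n/\vol(L)$.

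In this paper we show that \eqref{upper} gives the true rate of growth. We write $\Bp(L)$ for the augmented base locus of $L$, and $\Exc(\alpha)$ for the closed set of points that are not isolated in their fiber under a morphism $\alpha$.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $n\geq1$ whose Albanese map $\alpha$ is generically finite onto its image. There are isogenies $a_d\colon A_d\to\Alb(X)$, one for each integer $d\geq1$, with $\ker a_d\simeq\Z/d\Z$, such that the connected \'etale covers $p_d$ defined by the cartesian diagrams
\begin{equation}\label{diagram}
\begin{tikzcd}
X_d \arrow[r,"\alpha_d"] \arrow[d,"p_d"] & A_d \arrow[d,"a_d"]\\
X \arrow[r,"\alpha"] & \Alb(X)
\end{tikzcd}
\end{equation}
have the following properties. Let $L$ be any big line bundle on $X$, and set $U=X\ssm(\Bp(L)\cup\Exc(\alpha))$.
\begin{enumerate}
\item[(i)] There is a constant $c>0$ such that
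\[
\emov(p_d^*L;x)\;\geq\;c\,d^{1/n}\qquad\text{for all }d\geq1\text{ and all }x\in p_d^{-1}(U).
\]
\item[(ii)] For every $\eta>0$ and every sufficiently large $d$, there is a Zariski-closed set $S_d\subset X$ of codimension at least two such that
\[
\emov(p_d^*L;x)\;\geq\;(1-\eta)\big(d\vol(L)\big)^{1/n}\qquad\text{for all }x\in p_d^{-1}(U\ssm S_d).
\]
\end{enumerate}
\end{thm}

By (i), the conclusion of \cite[Theorem 1.1]{DL} holds on a cyclic cover of any prescribed degree $d\geq(N/c)^n$. By \eqref{upper}, the exponent in (i) and the constant in (ii) are optimal, even among non-abelian covers. The set $U$ cannot be enlarged (Remark \ref{locus}). We do not know whether $S_d$ can always be taken empty: at the points over $S_d\cap U$ we obtain the optimal order of growth, but not the optimal constant. For abelian varieties, homogeneity removes this distinction.

\begin{cor}\label{abelian}
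Every abelian variety $A$ of dimension $n\geq 1$ admits cyclic isogenies $a_d\colon A_d\to A$ of degree $d$ such that, for every ample line bundle $L$ on $A$,
\[
\lim_{d\to\infty}\frac{\varepsilon(a_d^*L;0)}{(d\,L^n)^{1/n}}\;=\;1.
\]
\end{cor}

Theorem \ref{main} also gives quantitative forms of the statements on jets in \cite[Theorem 1.2 and Corollary 1.3]{DL}.

\begin{cor}\label{jets}
Keep the notation of Theorem \ref{main}.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, for $k\geq0$, $d\geq C(k+1)^n$ and $P\in\Pic^0(X_d)$, the system $|K_{X_d}+p_d^*L+P|$ separates $k$-jets at every point of $p_d^{-1}(U)$.
\item[(ii)] Given $\eta>0$, if $k$ is sufficiently large and $d\geq(1+\eta)k^n/\vol(L)$, the same conclusion holds outside a subset of codimension at least two.
\item[(iii)] If $X$ is of general type, there is a constant $C$ such that, for $d\geq C(k+1)^n$ and $P\in\Pic^0(X_d)$, the system $|2K_{X_d}+P|$ separates $k$-jets at every point outside $\Exc(\alpha_d)$.
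\end{enumerate}
\end{cor}

The towers used in \cite{DL} unwrap all $2q$ real directions of the Albanese torus. We unwrap only $n$ of them, each by a factor of about $d^{1/n}$. These directions are the real parts of $n$ holomorphic linear forms which define a map with discrete fibers on the lift of $\alpha(X)$. For (i), we bound the area of a curve near a point by Lelong's inequality; for related metric estimates of Seshadri constants see \cite{Laz96,HT,DD}. Stokes' theorem then shows that the total area is larger by a factor of order $d^{1/n}$.

For (ii), we choose the period lattices so that the shape of their unwrapped part tends to a sufficiently general limit. This rules out $k$-dimensional subvarieties of degree $O(d^{k/n})$ for $0<k<n$. The obstruction is a form of the tropical eigenwave of Mikhalkin and Zharkov \cite{MZ} (\emph{cf}. \cite[\S6]{JRS} for tropical tori). We conclude by the differentiation method of Ein, K\"uchle and Lazarsfeld \cite{EKL}. The principle that submaximal Seshadri constants at general points produce special families of subvarieties also underlies \cite{Ste,HK}.

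All varieties are defined over $\C$, and subvarieties and curves are reduced and irreducible.

\section{Moving Seshadri Constants and Degrees of Subvarieties}

This section reduces the study of moving Seshadri constants to the ample case, and gives a criterion for Seshadri constants to be nearly maximal in codimension one. Here $X$ is any smooth projective variety of dimension $n$.

\subsection{Approximation by Ample Divisors}

For a nef $\Q$-Cartier $\Q$-divisor $D$ on a projective variety, one has
\[
\varepsilon(D;x)\;=\;\inf_{C\ni x}\frac{D\cdot C}{\mult_xC},
\]
where $C$ runs over the curves through $x$. If $D$ is ample on $X$, then $\varepsilon(D;x)^n\leq D^n$. Moreover, the sets $\{x\in X\mid\varepsilon(D;x)\leq s\}$ are Zariski-closed, because ampleness is an open condition in the family of blow-ups of $X$ at a point.

\begin{defn}
Let $L$ be big. For $x\in\Bp(L)$ one sets $\emov(L;x)=0$. For $x\notin\Bp(L)$, one lets $\emov(L;x)$ be the supremum of the numbers $\varepsilon(D;f^{-1}(x))$, where $f\colon\widetilde X\to X$ is a birational morphism from a smooth projective variety which is an isomorphism over a neighborhood of $x$, and $f^*L\sim_\Q D+E$ with $D$ ample, $E$ effective and $f^{-1}(x)\notin\supp E$.
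\end{defn}

Such a decomposition has $D^n\leq\vol(L)$, and $\vol(p^*L)=\deg p\cdot\vol(L)$ for a finite \'etale cover $p$. This proves \eqref{upper}. We also recall that $\Bp(p^*L)=p^{-1}\Bp(L)$ \cite[Lemma 2.3]{DL}. The following standard form of Fujita approximation treats all points outside $\Bp(L)$ at once.

\begin{lem}\label{fujita}
Let $L$ be big and $0<\delta<1$. There are a birational morphism $f\colon\widetilde X\to X$ from a smooth projective variety, which is an isomorphism over $X\ssm\Bp(L)$, and a decomposition $f^*L\sim_\Q D+E$ with $D$ ample and $E$ effective, such that
\[
f(\supp E)\subseteq\Bp(L)\qquad\text{and}\qquad D^n\geq(1-\delta)\vol(L).
\]
\end{lem}

\begin{proof}
Choose an ample $\Q$-divisor $G$ so small that the stable base locus of $L-G$ is $\Bp(L)$ (see \cite[\S1]{ELMNP1}) and $\vol(L-G)>(1-\delta)\vol(L)$. For sufficiently divisible $m$, principalize the base ideal of $|m(L-G)|$ by a composition $f$ of blow-ups with smooth centers over $\Bp(L)$. Write $f^*(L-G)\sim_\Q M+F$, where $mM$ is the free part and $mF$ is the fixed part. By Fujita's theorem \cite[Theorem 11.4.11]{Laz}, the upper limit of $M^n$ is $\vol(L-G)$, so we may assume $M^n\geq(1-\delta)\vol(L)$. There is an effective $f$-exceptional $\Q$-divisor $F'$ such that $f^*G-F'$ is ample. Take $D=M+f^*G-F'$ and $E=F+F'$.
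\end{proof}

\subsection{A Criterion for Nearly Maximal Seshadri Constants}

We will use the following result, which extends to $\Q$-divisors by homogeneity.

\begin{thm}[{\cite[Theorem 3.1]{EKL}}]\label{ekl}
Let $D$ be a nef line bundle on a possibly singular projective variety $S$, let $F\subsetneq S$ be closed, and let $\tau>0$. Suppose that $D^k\cdot Z\geq(k\tau)^k$ for every subvariety $Z\not\subseteq F$ of dimension $k$, for $1\leq k\leq\dim S$. Then $\varepsilon(D;x)\geq\tau$ at a very general point $x\in S$.
\end{thm}

Applied to $X$ itself, this theorem misses the volume bound by a factor $n$. The loss disappears when the proper subvarieties have large degree.

\begin{prop}\label{criterion}
Assume $n\geq2$. Let $D$ be an ample $\Q$-divisor on $X$, and put $\tau=(D^n)^{1/n}$. Let $F\subsetneq X$ be closed and $0<\delta<1/3$. Suppose that
\begin{equation}\label{hypothesis}
D^k\cdot Z\;>\;(n/\delta)^n\,\tau^k
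\end{equation}
for every subvariety $Z\not\subseteq F$ of dimension $k$, for $0<k<n$. Then every irreducible component of
\[
\Sigma\;=\;\{\,x\in X\mid\varepsilon(D;x)\leq(1-3\delta)\tau\,\}
\]
which is not contained in $F$ has codimension at least two.
\end{prop}

\begin{proof}
Suppose that $S\not\subseteq F$ is a component of $\Sigma$ of codimension at most one. Each $x\in S$ lies on a curve $C$ with $D\cdot C<(1-2\delta)\tau\mult_xC$. The pairs $(C,x)$ with this property form countably many algebraic families, one of which dominates $S$ (\emph{cf}. \cite[(3.3)--(3.4)]{EKL}). Hence there are a smooth affine variety $T$, a dominant morphism $g\colon T\to S\ssm F$, and a subvariety $\mathcal C\subset X\times T$, flat over $T$, whose fibers are curves satisfying
\begin{equation}\label{badcurves}
D\cdot C_t\;<\;(1-2\delta)\,\tau\,\mult_{g(t)}C_t .
\end{equation}

We first show that $\mathcal C$ dominates $X$. The closure of its image is irreducible and contains $S$. If it is not $X$, then $S$ is a divisor containing every $C_t$, so $\varepsilon(D|_S;x)<\tau$ at a general point of $S$. But \eqref{hypothesis} applies to $S$ and to its subvarieties not contained in $F$, and this contradicts Theorem \ref{ekl}.

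Let $\Gamma\subset X\times T$ be the graph of $g$. Take $m$ large with $mD$ very ample, and put
\[
\mu=\lceil(1-\delta)\tau m\rceil,\qquad e=\lfloor\delta\tau m/n\rfloor .
\]
By asymptotic Riemann--Roch, $h^0(X,mD)>\binom{n+\mu-1}{n}$. The map of vector bundles on $T$ which sends a section of $mD$ to its $(\mu-1)$-jet at $g(t)$ therefore has nonzero kernel. As $T$ is affine, we obtain a nonzero section
\[
\sigma\in H^0(X\times T,\mathrm{pr}_X^*\sO_X(mD))=H^0(X,mD)\otimes\sO(T)
\]
vanishing to order at least $\mu$ along $\Gamma$. Differential operators on $T$ act on this space through the second factor. For $0\leq j\leq n-1$, let $R_j$ consist of the sections $\partial\sigma$, where $\partial$ is such an operator of order at most $je$. Let $B_j\subset X\times T$ be the common zero set of $R_j$.

Each element of $R_{n-1}$ vanishes along $\Gamma$ to order at least $\mu-(n-1)e\geq(1-2\delta)\tau m$. By \eqref{badcurves}, it vanishes on every $C_t$. Thus
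\[
\mathcal C\subseteq B_{n-1}\subseteq\dots\subseteq B_0\subsetneq X\times T.
\]
Choose irreducible components $\mathcal Z_j$ of $B_j$ with $\mathcal C\subseteq\mathcal Z_{n-1}\subseteq\dots\subseteq\mathcal Z_0$. These $n$ varieties have codimensions between $1$ and $n-1$. So $\mathcal Z_j=\mathcal Z_{j+1}$ for some $j\leq n-2$. Call this variety $\mathcal Z$, and let $r$ be its codimension. It dominates both $X$ and $T$, since it contains $\mathcal C$.

We claim that every $s\in R_j$ vanishes to order at least $e+1$ along $\mathcal Z$. At a general point, $\mathcal Z$ is smooth and $\mathcal Z\to X$ is a submersion. There we can find local analytic coordinates $(x,y)$ on $X\times T$, with $x$ pulled back from $X$, such that $\mathcal Z=\{y_1=\dots=y_r=0\}$. The vector fields $\partial/\partial y_i$ are tangent to the slices $\{x\}\times T$. Hence the $y$-derivatives of $s$ of order at most $e$ are combinations of elements of $R_{j+1}$ with holomorphic coefficients. They vanish on $\mathcal Z$, which proves the claim.

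For general $t\in T$, every component of the fiber of $\mathcal Z$ over $t$ has codimension $r$ in $X$ and is a component of the fiber of $B_j$. Let $Z$ be one that contains $C_t$. Then $Z\not\subseteq F$, because $g(t)\in Z$. Restricting $R_j$ to $X\times\{t\}$ gives a subsystem of $|mD|$ whose base locus has $Z$ as a component, and whose members have multiplicity at least $e+1$ along $Z$. Intersect $r$ general members successively, discarding at each step the components that do not contain $Z$. Each intersection is proper. At each step the $D$-degree is multiplied by at most $m$, and the multiplicity along $Z$ by at least $e+1$. With $k=n-r$, we obtain
\[
D^k\cdot Z\;\leq\;\Big(\frac{m}{e+1}\Big)^rD^n\;\leq\;(n/\delta)^r\,\tau^k,
\]
contrary to \eqref{hypothesis}.
\end{proof}

\section{Cyclic Covers of Varieties of Maximal Albanese Dimension}

We now turn to the results stated in the Introduction. Let $X$ be as in Theorem \ref{main}, and write $A=\Alb(X)=V/\Lambda$, where $V$ is a complex vector space of dimension $q$. Let $Y=\alpha(X)$, and let $\overline Y\subseteq V$ be its preimage. It is a closed analytic set of pure dimension $n$.

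\subsection{A Linear Projection with Discrete Fibers}

The first lemma selects the directions to be unwrapped.

\begin{lem}\label{projection}
There is a $\C$-linear map $z=u+iv\colon V\to\C^n$, with real and imaginary parts $u,v\colon V\to\R^n$, such that $u(\Lambda)=\Z^n$ and all fibers of $z|_{\overline Y}$ are discrete.
\end{lem}

\begin{proof}
Let $\mathcal H=\Hom_\C(V,\C^n)$, and consider
\[
\mathcal P=\{\,(y,z)\in\overline Y\times\mathcal H\mid y\text{ is not isolated in }\overline Y\cap(y+\ker z)\,\}.
\]
This is a closed analytic set, by semicontinuity of fiber dimension for the map $(y,z)\mapsto(z(y),z)$. It is $\Lambda$-invariant and $Y$ is compact, so its image $\mathcal N\subseteq\mathcal H$ is closed. We claim that $\mathcal N\neq\mathcal H$.

We use the following consequence of Sard's theorem. Suppose that a holomorphic map from an analytic set onto an open set $\mathcal U\subseteq\mathcal H$ has all its fibers of dimension at least $j$. Then it restricts to a submersion on some locally closed submanifold of dimension at least $\dim\mathcal U+j$. To see this, write the source as a countable union of submanifolds and look at the fiber over a common regular value.

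Suppose that $\mathcal N=\mathcal H$. The case $j=0$ gives a holomorphic section $z\mapsto(y(z),z)$ of $\mathcal P$ over an open set $\mathcal U$. Apply the case $j=1$ to
\[
\{\,(y,z)\in\overline Y\times\mathcal U\mid z(y)=z(y(z))\,\}.
\]
After shrinking $\mathcal U$, we obtain a disc $\Delta\subset\C$ and a holomorphic map $\gamma\colon\mathcal U\times\Delta\to\overline Y$ such that $\partial\gamma/\partial w\neq0$ and $z(\gamma(z,w))$ is independent of $w\in\Delta$. Fix $(z_0,w_0)$, and choose a $\C$-linear form $\ell$ on $V$ which is nonzero on $\partial\gamma/\partial w$ at this point. Shrinking again and reparametrizing, we may assume that $\ell(\gamma(z,w))=w$.

For small $s\in\C^n$, define $z_s\in\mathcal U$ by $z_s(y)=z_0(y)-\ell(y)s$, and put $\phi(s)=z_s(\gamma(z_s,w))$. Then
\[
(z_0,\ell)\big(\gamma(z_s,w)\big)\;=\;\big(\phi(s)+ws,\;w\big)\;\in\;\C^{n+1}.
\]
The Jacobian determinant of this map of $(s,w)$ is $\det(\phi'(s)+w\,\mathrm{Id})$, which is a monic polynomial in $w$. So the map has rank $n+1$ somewhere. This is impossible, since it factors through the $n$-dimensional set $\overline Y$. The claim follows.

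Taking real parts identifies $\mathcal H$ with $\Hom(\Lambda,\R^n)$, in which $\Hom(\Lambda,\Q^n)$ is dense. We can therefore choose $z\notin\mathcal N$ with $u(\Lambda)\subset\Q^n$. Since $z|_{\overline Y}$ has discrete fibers, $z$ is surjective, and so $u(\Lambda)$ is a lattice of rank $n$. Composing $z$ with an element of $\mathrm{GL}_n(\Q)$ gives $u(\Lambda)=\Z^n$.
\end{proof}

We fix such a map $z$, and write $\mathbb B(\zeta,\rho)\subset\C^n$ for the open Euclidean ball with center $\zeta$ and radius $\rho$.

\begin{lem}\label{radius}
There is $\rho>0$ such that every $y\in\overline Y$ has an open neighborhood $\Omega\subset V$ which injects into $A$, and for which $z$ restricts to a proper map $\overline Y\cap\Omega\to\mathbb B(z(y),\rho)$.
\end{lem}

\begin{proof}
Given $y_0\in\overline Y$, choose a small ball $\Omega_0\subset V$ centered at $y_0$ which injects into $A$, and whose boundary misses the fiber of $z|_{\overline Y}$ through $y_0$. There is $\rho_0>0$ with $|z-z(y_0)|\geq2\rho_0$ on $\overline Y\cap\partial\Omega_0$. If $y\in\overline Y\cap\Omega_0$ satisfies $|z(y)-z(y_0)|<\rho_0$, and $\rho\leq\rho_0$, then
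\[
\Omega=\Omega_0\cap z^{-1}\mathbb B(z(y),\rho)
\]
has the required properties. These properties are invariant under translation by $\Lambda$, so the lemma follows from the compactness of $Y$.
\end{proof}

\subsection{Construction of the Covers}

Let $\K\subset\R$ be the countable field generated by the coordinates of the vectors in $v(\Lambda)$. We abbreviate $t_d=d^{1/n}$.

\begin{lem}\label{lattices}
There are subgroups $M_d\subseteq\Z^n$ and matrices $W_d\in\mathrm{GL}_n(\R)$, for $d\geq1$, with
\[
\Z^n/M_d\simeq\Z/d\Z\qquad\text{and}\qquad W_dM_d=\Z^n,
\]
such that $t_dW_d$ converges to a matrix $W\in\mathrm{SL}_n(\R)$ whose $n^2$ entries are linearly independent over $\K$.
\end{lem}

\begin{proof}
For $n=1$, take $M_d=d\Z$ and $W_d=1/d$. Let $n\geq2$. Choose a real matrix with positive determinant whose entries are linearly independent over $\K$, and rescale it to obtain $W$.

The subgroups $M\subseteq\Z^n$ with $\Z^n/M\simeq\Z/d\Z$ form the $\mathrm{SL}_n(\Z)$-orbit of $\mathrm{diag}(1,\dots,1,d)\Z^n$. The equidistribution theorem for Hecke points \cite{COU,EO} says that, as $d\to\infty$, the corresponding finite sets of unimodular lattices $t_d^{-1}M$ become equidistributed in $\mathrm{SL}_n(\R)/\mathrm{SL}_n(\Z)$ for the invariant probability measure. In particular, each neighborhood of $W^{-1}\Z^n$ contains one of them for all large $d$. We can thus choose $M_d$ with $t_d^{-1}M_d=G_d\Z^n$, where $G_d\to W^{-1}$ in $\mathrm{SL}_n(\R)$. Set $W_d=t_d^{-1}G_d^{-1}$.
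\end{proof}

Define
\[
\Lambda_d=\{\,\lambda\in\Lambda\mid u(\lambda)\in M_d\,\},\qquad A_d=V/\Lambda_d .
\]
The natural isogeny $a_d\colon A_d\to A$ has kernel $\Lambda/\Lambda_d\simeq\Z/d\Z$. The variety $X_d$ in \eqref{diagram} is connected, because $\pi_1(X)\to\Lambda$ is surjective. No line bundle has entered this construction. We put $Y_d=a_d^{-1}(Y)=\overline Y/\Lambda_d$.

We regard constant differential forms on $V$ as forms on each $A_d$. Suppressing the dependence on $d$, write
\[
\theta=W_du,\qquad\psi=W_dv .
\]
The components $\theta_a+i\psi_a$ of $W_dz$ are $\C$-linear, so each form $\dd\theta_a\wedge\dd\psi_a$ is semipositive of type $(1,1)$. Each $\theta_a$ takes integer values on $\Lambda_d$, and hence defines a map $A_d\to\R/\Z$. The forms
\[
\beta=\sum_{a=1}^n\dd u_a\wedge\dd v_a,\qquad\beta_d=\sum_{a=1}^n\dd\theta_a\wedge\dd\psi_a
\]
are the pull-backs of the Euclidean K\"ahler form of $\C^n$ under $z$ and $W_dz$. Let $\kappa$ bound the operator norms of all the matrices $t_dW_d$ and their inverses. Then
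\begin{equation}\label{comparison}
\kappa^{-2}\beta\;\leq\;t_d^2\,\beta_d\;\leq\;\kappa^2\beta .
\end{equation}

Finally, fix an ample line bundle $H$ on $A$ whose constant K\"ahler form $\omega\in c_1(H)$ satisfies $\omega\geq\beta$. For a $k$-dimensional cycle $Z$ on $A_d$, set
\[
\deg Z\;=\;(a_d^*H)^k\cdot Z\;=\;\int_Z\omega^k .
\]

\subsection{Multiplicities of Curves and Degrees of Subvarieties}

We will twice use the following fact. If a holomorphic map $h$ between manifolds is finite on an analytic curve $C$, then the cycle $h_*C$ satisfies
\begin{equation}\label{push}
\mult_{h(x)}h_*C\;\geq\;\mult_xC .
\end{equation}
Indeed, the multiplicity is the sum of the vanishing orders of the parametrizations of the branches, and composition with $h$ does not lower these orders.

\begin{prop}\label{curves}
There is $c_0>0$ such that, for every $d$, every curve $C\subseteq Y_d$ and every $y\in C$,
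\[
\deg C\;\geq\;c_0\,t_d\,\mult_yC .
\]
\end{prop}

\begin{proof}
Lift $y$ to a point of $\overline Y$, still denoted by $y$, and take $\Omega$ as in Lemma \ref{radius}. It injects into $A_d$, and we identify it with its image. The map $z\colon C\cap\Omega\to\mathbb B(z(y),\rho)$ is finite. By Lelong's inequality, an effective analytic $1$-cycle in a Euclidean ball of radius $\rho$ has area at least $\pi\rho^2$ times its multiplicity at the center. Applying this to $z_*(C\cap\Omega)$ and using \eqref{push}, we get
\begin{equation}\label{lelong}
\int_{C\cap\Omega}\beta\;\geq\;\pi\rho^2\mult_yC .
\end{equation}

Let $\chi$ be a smooth function on $\R/\Z$ with mean $\bar\chi$. Then $\chi-\bar\chi=\phi'$ for a smooth function $\phi$ on $\R/\Z$. The form
\[
(\chi(\theta_a)-\bar\chi)\,\dd\theta_a\wedge\dd\psi_a\;=\;\dd\big(\phi(\theta_a)\,\dd\psi_a\big)
\]
is exact on $A_d$. Stokes' theorem on the normalization of $C$ gives
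\[
\int_C\chi(\theta_a)\,\dd\theta_a\wedge\dd\psi_a\;=\;\bar\chi\int_C\dd\theta_a\wedge\dd\psi_a .
\]
On $C\cap\Omega$ we have $|\theta_a-\theta_a(y)|\leq\kappa\rho/t_d$. So $\theta_a(C\cap\Omega)$ lies in a closed arc of $\R/\Z$, possibly the whole circle, of length at most $2\kappa\rho/t_d$. Let $\chi$ decrease to the characteristic function of this arc. By semipositivity,
\[
\int_{C\cap\Omega}\dd\theta_a\wedge\dd\psi_a\;\leq\;\frac{2\kappa\rho}{t_d}\int_C\dd\theta_a\wedge\dd\psi_a .
\]
Summing over $a$ and using \eqref{comparison} on both sides, we find
\[
\int_{C\cap\Omega}\beta\;\leq\;\frac{2\kappa^5\rho}{t_d}\int_C\beta\;\leq\;\frac{2\kappa^5\rho}{t_d}\deg C .
\]
In view of \eqref{lelong}, we may take $c_0=\pi\rho/(2\kappa^5)$.
\end{proof}

So far we have used only the boundedness of the matrices $t_dW_d$ and their inverses. The choice of their limit enters in the next result.

\begin{prop}\label{degrees}
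Let $0<k<n$ and $R>0$. For all sufficiently large $d$, every $k$-dimensional subvariety $Z\subset Y_d$ satisfies $\deg Z>R\,t_d^k$.
\end{prop}

\begin{proof}
Suppose that, for $d$ in an infinite sequence, there are $k$-dimensional subvarieties $Z_d\subset Y_d$ with $\deg Z_d\leq R\,t_d^k$. The volume of $Z_d$ for the metric $\omega$ is $\deg Z_d/k!$. Hence, for constant real $1$-forms $\xi_1,\dots,\xi_{2k}$,
\begin{equation}\label{mass}
\Big|\int_{Z_d}\xi_1\wedge\dots\wedge\xi_{2k}\Big|\;\leq\;R\,t_d^k\,\|\xi_1\|\cdots\|\xi_{2k}\| .
\end{equation}
For a set of indices $I=\{a_1<\dots<a_j\}$ we write $\dd\theta_I=\dd\theta_{a_1}\wedge\dots\wedge\dd\theta_{a_j}$, and similarly for other families of linear forms.

We first use the integrality of the class of $Z_d$. Let $\lambda_1,\dots,\lambda_{2q}$ be a basis of $\Hom(\Lambda,\Z)$, viewed as real linear forms on $V$. Both $\dd\lambda_i$ and $\dd\theta_a$ have integral periods on $A_d$, and $\|\dd\theta_a\|=O(t_d^{-1})$. By \eqref{mass}, whenever $|I|+|Q|=2k$, the number
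\[
\int_{Z_d}\dd\theta_I\wedge\dd\lambda_Q
\]
is an integer of size $O(t_d^{k-|I|})$. For $|I|=k+1$ it vanishes once $d$ is large. Therefore, for large $d$,
\begin{equation}\label{vanishing}
\int_{Z_d}\dd\theta_I\wedge\varphi=0\qquad\text{if }|I|=k+1\text{ and }\varphi\text{ is a constant }(k-1)\text{-form}.
\end{equation}
For $|I|=k$ these integers are bounded, and after passing to a subsequence they are independent of $d$. Each $v_b$ is a fixed $\K$-linear combination of the $\lambda_i$. Consequently the numbers
\[
\nu(I,J)\;=\;\int_{Z_d}\dd\theta_I\wedge\dd v_J,\qquad I,J\subset\{1,\dots,n\},\quad|I|=|J|=k,
\]
belong to $\K$ and are independent of $d$.

Next we use that $Z_d$ is a complex subvariety. Let $\mathcal J$ be the operator on constant forms which multiplies a form of type $(j,j')$ by $-i(j-j')$. It is a derivation of degree zero, and
\[
\mathcal J\dd\theta_a=\dd\psi_a=\sum_b(W_d)_{ab}\,\dd v_b .
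\]
For any constant $2k$-form $\varphi$, the form $\mathcal J\varphi$ has no $(k,k)$-component, so $\int_{Z_d}\mathcal J\varphi=0$. Apply this to $\varphi=\dd\theta_I\wedge\dd v_J$ with $|I|=k+1$ and $|J|=k-1$. The term $\dd\theta_I\wedge\mathcal J\dd v_J$ has integral zero by \eqref{vanishing}. What remains is
\[
\sum_{a\in I}\;\sum_{b\notin J}\pm\,(W_d)_{ab}\;\nu\big(I\ssm\{a\},\,J\cup\{b\}\big)\;=\;0,
\]
with signs independent of $d$. Multiply by $t_d$ and let $d\to\infty$. We obtain the same relation with $W$ in place of $W_d$. Each entry of $W$ occurs in it at most once, and these entries are linearly independent over $\K$. So all the coefficients vanish. Since $0<k<n$, every pair of $k$-element subsets of $\{1,\dots,n\}$ has the form $(I\ssm\{a\},J\cup\{b\})$ for suitable $I,J,a,b$. Thus $\nu$ is identically zero.

The form $\beta_d^k$ is a linear combination of the forms $\dd\theta_I\wedge\dd v_J$ with $|I|=|J|=k$. Hence $\int_{Z_d}\beta_d^k=0$. On the other hand, $W_dz$ has discrete fibers on the preimage of $Z_d$ in $\overline Y$, so it is an immersion at a general point of this preimage. This gives $\int_{Z_d}\beta_d^k>0$, a contradiction.
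\end{proof}

\subsection{Optimal Growth of Moving Seshadri Constants}

\begin{proof}[Proof of Theorem \ref{main}]
We use the isogenies $a_d$ constructed above. Fix $0<\delta<1/4$, and take $f\colon\widetilde X\to X$ and $f^*L\sim_\Q D+E$ as in Lemma \ref{fujita}. Let $\widetilde X_d=\widetilde X\times_XX_d$, a smooth projective variety. Denote by $D_d$ the pull-back of $D$ to $\widetilde X_d$, which is ample, and by $h_d\colon\widetilde X_d\to A_d$ the natural map, whose image is $Y_d$. The morphism $\widetilde X_d\to X_d$ is an isomorphism over $U_d=p_d^{-1}(U)$, so we regard $U_d$ as an open subset of $\widetilde X_d$. The pull-back of $E$ misses $U_d$. Thus
\begin{equation}\label{reduction}
\emov(p_d^*L;x)\;\geq\;\varepsilon(D_d;x)\qquad\text{for }x\in U_d .
\end{equation}

Choose a rational number $b>0$ such that $D-b\,f^*\alpha^*H$ is ample. For every $k$-dimensional subvariety $Z\subseteq\widetilde X_d$, the projection formula gives
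\begin{equation}\label{transfer}
D_d^k\cdot Z\;\geq\;b^k\deg(h_{d*}Z).
\end{equation}
Every point of $U_d$ is isolated in its fiber under $h_d$. So if $Z$ meets $U_d$, then $h_{d*}Z$ is a positive integer multiple of a $k$-dimensional subvariety of $Y_d$.

Let $C\subseteq\widetilde X_d$ be a curve through a point $x\in U_d$. By \eqref{transfer}, Proposition \ref{curves} and \eqref{push},
\[
D_d\cdot C\;\geq\;b\,c_0\,t_d\,\mult_{h_d(x)}(h_{d*}C)\;\geq\;b\,c_0\,t_d\,\mult_xC .
\]
Together with \eqref{reduction}, this proves (i) with $c=bc_0$.

Part (ii) is immediate for $n=1$, where the Seshadri constant is the degree. Let $n\geq2$. We may assume $\eta<1$, and we take $\delta=\eta/4$ in the construction above. Set
\[
\tau_d=(D_d^n)^{1/n}=(D^n)^{1/n}\,t_d .
\]
By \eqref{transfer} and Proposition \ref{degrees}, for all large $d$ the hypothesis \eqref{hypothesis} holds for $D_d$ on $\widetilde X_d$, with $F=\widetilde X_d\ssm U_d$. By Proposition \ref{criterion}, those components of the set $\{\varepsilon(D_d;x)\leq(1-3\delta)\tau_d\}$ which meet $U_d$ have codimension at least two. Let $S_d\subset X$ be the union of their images. For $x\in p_d^{-1}(U\ssm S_d)$ we then have
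\begin{align*}
\emov(p_d^*L;x)\;\geq\;(1-3\delta)\tau_d\;&\geq\;(1-3\delta)(1-\delta)^{1/n}\big(d\vol(L)\big)^{1/n}\\
&\geq\;(1-\eta)\big(d\vol(L)\big)^{1/n}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{abelian}]
On an abelian variety the Seshadri constant does not depend on the point. Apply Theorem \ref{main}(ii) and \eqref{upper} with $X=A$.
\end{proof}

\begin{rem}\label{locus}
Over a point $x_0\notin U$, the moving Seshadri constants are bounded on all covers $p\colon X'\to X$ induced by isogenies onto $\Alb(X)$. They vanish if $x_0\in\Bp(L)$. Otherwise $x_0$ lies on a curve $C$ contracted by $\alpha$. This curve lifts isomorphically through each $x\in p^{-1}(x_0)$, and so $\emov(p^*L;x)\leq L\cdot C$.
\end{rem}

\begin{rem}\label{multiplication}
For comparison, let $p$ be the cover induced by multiplication by $m$ on $A$, which has degree $m^{2q}$. Take $H$ very ample. Since $[m]^*H\equiv m^2H$, every curve $C\subset A$ satisfies $[m]^*H\cdot C\geq m^2\mult_yC$. The proof of (i) then gives $\emov(p^*L;x)\geq bm^2$ over $U$, so the value $N$ is reached in degree $O(N^q)$. This can be sharp for these covers. If $X$ is the product of an elliptic curve $E$ and a curve of genus $q-1$, then every point of the cover lies on an elliptic curve of degree $m^2(L\cdot E)$. For this surface the multiplication maps need degree of order $N^q$, while the covers $p_d$ need degree of order $N^2$.
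\end{rem}

\subsection{Separation of Jets}

We recall the link between moving Seshadri constants and adjoint systems.

\begin{prop}[{\cite[Proposition 6.8]{ELMNP2}}]\label{adjoint}
Let $M$ be a big line bundle on a smooth projective $n$-fold $X'$. If $\emov(M;x)>n+k$, then $|K_{X'}+M|$ separates $k$-jets at $x$.
\end{prop}

\begin{proof}[Proof of Corollary \ref{jets}]
Moving Seshadri constants depend only on numerical classes, so the bounds of Theorem \ref{main} hold for $p_d^*L+P$. Since $n+k\leq n(k+1)$, part (i) follows from Theorem \ref{main}(i) and Proposition \ref{adjoint}, with any $C>(n/c)^n$.

For (ii), choose $\eta'>0$ with $(1-\eta')(1+\eta)^{1/n}>1$. If $k$ is large and $d\geq(1+\eta)k^n/\vol(L)$, then $(1-\eta')(d\vol(L))^{1/n}>n+k$, and Theorem \ref{main}(ii) applies with $\eta'$.

For (iii), we argue as in \cite{DL}. By \cite{BBP}, every irreducible component of $\Bp(K_X)$ is uniruled when $X$ is of general type. The map $\alpha$ contracts rational curves, so $\Bp(K_X)\subseteq\Exc(\alpha)$. Now apply (i) with $L=K_X$, using $K_{X_d}=p_d^*K_X$ and $\Exc(\alpha_d)=p_d^{-1}\Exc(\alpha)$.
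\end{proof}

\begin{rem}
The order $k^n$ is necessary for any abelian \'etale cover $p\colon X'\to X$. Indeed, $p_*\sO_{X'}$ is a sum of $\deg p$ numerically trivial line bundles, and these vary in a bounded family. Hence $h^0(X',K_{X'}+p^*L)\leq C'\deg p$, with $C'$ depending only on $X$ and $L$. Separating $k$-jets at a single point requires $\binom{n+k}{n}$ independent sections.
\end{rem}

\end{document}
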